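# A short proof of a cubic kernel for degree-constrained edge addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Froese, Nichterlein and Niedermeier proved that Degree Constraint Editing by edge additions has a kernel with $O(r^5)$ vertices, where $r$ is the largest allowed degree. Their proof uses a dynamic program and an $f$-factor theorem. We give a self-contained proof that uses neither. It also gives a stronger result: a kernel with at most $9r^3$ vertices, computed in linear time.

## 1. The problem and the result

Graphs are finite and simple. The following problem is due to Mathieson and Szeider [8].

> **DCE($e^+$).** Given a graph $G=(V,E)$, positive integers $k$ and $r$, and lists $\tau(v)\subseteq\{0,\dots,r\}$ for $v\in V$, can one add at most $k$ edges to $G$ so that the degree of every vertex $v$ lies in $\tau(v)$?

Put $n=|V|$ and $m=|E|$, and let $|\tau|\ge n$ be the encoding size of the lists. As in [3], *linear time* means $O(m+|\tau|)$.

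### Previous results

Answering a question from [8], Froese, Nichterlein and Niedermeier [3] proved that DCE($e^+$) has

- a kernel with $O(kr^2)$ vertices, computable in linear time [3, Theorem 3];
- a kernel with $O(r^5)$ vertices, computable in time $O(k^2rn+m+|\tau|)$ [3, Theorem 4].

The second statement is their main theorem. I know of no later improvement or simpler proof; see [2] for a survey of the area.

Their strategy builds on work of Liu and Terzi [7] and Hartung et al. [5]. They introduce an auxiliary number problem and solve it by dynamic programming for every budget from $r(r+1)^2$ to $k$. An $f$-factor theorem of Katerinis and Tsikopoulos [6] turns any numerical solution in this range into a set of edges. If there is no such solution, they lower $k$ to $r(r+1)^2$ and apply the first kernel.

For digraphs, Bredereck et al. [1] obtain a quadratic threshold for realizing numerical solutions by a maximum-flow argument. They note that this argument does not seem to work for undirected graphs.

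### What is new

**Theorem.** *There is a linear-time algorithm that either decides a given instance of DCE($e^+$) or outputs an equivalent instance with at most*
$$9\,r\min\{k,r\}^2$$
*vertices, budget at most $\min\{k,r^2+r\}$, and degree bound at most $r$.*

The number of vertices is at most $9kr^2$ and at most $9r^3$. So the theorem contains both results above, including their running times. (A decided instance is replaced by an equivalent one of constant size.)

The proof consists of three short lemmas and relies on no outside result.

1. **One edge switch replaces the $f$-factor theorem** (Lemma 1). We count the total demand for new edges, whereas [3] counts the vertices with positive demand. This also lowers the threshold from $r(r+1)^2$ edges to $r^2$.
2. **A parity argument removes the dynamic program** (Lemma 2). We never need to know which totals are attainable, only the least even one, and that has a closed form.
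3. **A vertex replacement confines the solution to a small set** (Lemma 3). This step is the argument of [3, Lemma 1] with a tighter count, and we prove it in full.

Edge switching is a classical tool for degree sequences [4]. Using it to enlarge a partial realization follows the proof of the Erdős–Gallai theorem by Tripathi, Venugopalan and West [9].

## 2. The algorithm

For a set $H$ of non-edges of $G$, let $d_H(v)$ be the number of pairs in $H$ that contain $v$. We say that $H$ *touches* $v$ if $d_H(v)>0$. For a function $f$ on $V$ and a set $X\subseteq V$, write $f(X)=\sum_{v\in X}f(v)$, and call $f(V)$ the *total* of $f$.

The allowed degree increases at $v$ form the set
$$L(v)=\{\,i\ge 0 : d_G(v)+i\in\tau(v)\,\}.$$
A *choice* is a function $f$ with $f(v)\in L(v)$ for all $v$. A *solution* is a set $H$ of non-edges such that $d_H$ is a choice. The question is whether some solution has at most $k$ edges.

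If some $L(v)$ is empty, we answer no, so assume that none is. Then $G$ has maximum degree at most $r$, and every choice $f$ satisfies $d_G+f\le r$.

Let $\ell(v)=\min L(v)$, and let $\mu$ be the least even total of a choice, with $\min\emptyset=\infty$. If $\ell(V)$ is even, then $\mu=\ell(V)$. Otherwise
$$\mu=\ell(V)+\min\{\,i-\ell(v) : v\in V,\ i\in L(v),\ i-\ell(v)\text{ odd}\,\},\tag{1}$$
because an even total requires an odd increase over $\ell$ at some vertex, and one such increase suffices.

Put $b=\min\{k,r^2+r\}$ and $q=\min\{k,r\}$.

> **Step 1.** If $\mu>2k$, answer no.
>
> **Step 2.** Otherwise, if $\ell(V)\ge 2r^2$, answer yes.
>
> **Step 3.** Otherwise, for each $i=1,\dots,q$, let $C_i$ consist of any $2b+qr$ vertices $v$ with $i\in L(v)$, or of all such vertices if there are fewer. These sets may overlap. Put
> $$C=\{v:\ell(v)>0\}\cup C_1\cup\dots\cup C_q .$$
> Output $G[C]$ with budget $b$ and lists $\tau'(v)=\{d_{G[C]}(v)+i : i\in L(v)\}$.

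## 3. The proof

**Lemma 1 (large demands can be met).** *Let $f:V\to\mathbb Z_{\ge0}$ satisfy $d_G+f\le r$. If $f(V)$ is even and at least $2r^2$, then $f=d_H$ for some set $H$ of non-edges of $G$.*

*Proof.* Take a largest set $H$ of non-edges with $d_H\le f$, and suppose that $d_H\ne f$. The total deficit $f(V)-2|H|$ is positive and even. So there are vertices $u$ and $v$, possibly equal, such that raising $d_H$ by one at $u$ and then by one at $v$ keeps it at most $f$.

Let $A$ and $B$ be the closed neighbourhoods of $u$ and $v$ in $G+H$. Both vertices have degree less than $r$ in $G+H$, so $|A|,|B|\le r$. Hence $f(A),f(B)\le r^2$.

Every vertex $x\notin A$ has the following two properties.

- We have $d_H(x)=f(x)$. Otherwise we could add $ux$ to $H$.
- Every $H$-neighbour $y$ of $x$ lies in $B$. Otherwise $ux$ and $vy$ are non-edges of $G+H$. They are distinct, since $x\ne y$ and since $x=v$ would put $y$ in $B$. Replacing $xy$ by $ux$ and $vy$ raises $d_H$ by one at $u$ and by one at $v$, and changes no other degree. This contradicts the maximality of $H$.

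Counting the ordered pairs $(x,y)$ with $x\notin A$ and $xy\in H$ now gives
$$f(V\setminus A)=d_H(V\setminus A)\le d_H(B)<f(B),$$
where the last inequality is strict because $v\in B$. Thus $f(V)<f(A)+f(B)\le 2r^2$, a contradiction. ∎

**Lemma 2 (small demands need few edges).** *If $\ell(V)<2r^2$, then every solution of minimum size has fewer than $r^2+r$ edges.*

*Proof.* Let $H$ be a solution with $|H|\ge r^2+r$. The excesses $d_H(v)-\ell(v)$ lie between $0$ and $r$ and sum to more than $2r$. So at least three of them are positive, and two of these have the same parity.

Lower the value of $d_H$ to $\ell$ at these two vertices. The total drops by a positive even number that is at most $2r$. The result is therefore a choice whose total is even, at least $2r^2$, and less than $2|H|$. Lemma 1 turns it into a solution smaller than $H$. ∎

**Lemma 3 (small solutions can be moved into $C$).** *If some solution has at most $b$ edges, then some solution with at most $b$ edges touches only vertices of $C$.*

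*Proof.* Among the solutions with at most $b$ edges, let $H$ touch the fewest vertices outside $C$. Suppose that it touches some $v\notin C$, and put $i=d_H(v)$. Then $i\in L(v)$ and $1\le i\le q$. Since $v\notin C$, we have $0\in L(v)$ and $|C_i|=2b+qr$.

At most $2b-1$ vertices of $C_i$ are touched by $H$, because $H$ also touches $v$. At most $ir\le qr$ vertices are adjacent in $G$ to an $H$-neighbour of $v$. So some $w\in C_i$ is of neither kind.

Replace each pair $vx\in H$ by $wx$. By the choice of $w$, the new pairs are non-edges of $G+H$. Now $v$ receives $0\in L(v)$ edges, $w$ receives $i\in L(w)$ edges, and all other degrees are unchanged. This is a solution of the same size that touches fewer vertices outside $C$, a contradiction. ∎

### Proof of the Theorem

*Correctness.* Every solution $H$ gives a choice of even total $2|H|$, so $\mu\le 2|H|$. This justifies Step 1.

If Step 2 answers yes, then $2r^2\le\ell(V)\le\mu\le 2k$. Lemma 1, applied to a choice of total $\mu$, gives a solution with $\mu/2\le k$ edges.

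In Step 3, Lemma 2 lets us lower the budget from $k$ to $b$. Lemma 3 then lets us restrict attention to solutions that touch only vertices of $C$. These are exactly the solutions of the output instance, since the sets $L(v)$ are unchanged for $v\in C$ and contain $0$ for $v\notin C$. The new lists lie in $\{0,\dots,r\}$ because $d_{G[C]}\le d_G$ on $C$.

*Size.* In Step 3 we have $\ell(V)\le\mu\le 2k$ and $\ell(V)<2r^2$. So at most $2b$ vertices have $\ell(v)>0$. Also $b\le 2qr$: if $q=k$ then $b\le q$, and if $q=r$ then $b\le r^2+r\le 2qr$. Hence
$$|C|\le 2b+q(2b+qr)\le 4qr+5q^2r\le 9q^2r .$$

*Time.* We may assume $r\le n$ from the start, by discarding larger list entries and lowering $r$. This only improves the bounds. The degrees, the sets $L(v)$, the function $\ell$ and, by (1), the number $\mu$ are computed in linear time. One pass through the lists, with a counter for each $i\le q$, selects the sets $C_i$. One more pass through the input writes $G[C]$ and $\tau'$. ∎

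## 4. Consequences and remarks

**A faster exact algorithm.** Trying all sets of at most $r^2+r$ non-edges of the kernel solves DCE($e^+$) in time $r^{O(r^2)}+O(m+|\tau|)$. The bound in [3, Corollary 2] is $r^{O(r^3)}+O(k^2rn+m+|\tau|)$.

**Both thresholds are tight up to a factor of two.** For Lemma 1, let $r$ be even and take $r$ isolated vertices with $f\equiv r$. The total $r^2$ is even, but $f$ cannot be realized. For Lemma 2, take $r+1$ isolated vertices, one with list $\{r\}$ and the others with list $\{0,r\}$. Then $\ell(V)=r$, and the only solution is the complete graph, which has $(r^2+r)/2$ edges.

**The general framework.** Section 3 of [3] asks for at most $k$ new edges that give the degree sequence a prescribed property $\Pi$. Suppose the resulting graph is to have maximum degree at most $r$. By Lemma 1, for every $s\ge r^2$, such a completion with exactly $s$ new edges exists if and only if some $f:V\to\mathbb Z_{\ge0}$ satisfies
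$$f(V)=2s,\qquad d_G+f\le r,\qquad \text{the sorted values of } d_G+f \text{ have property }\Pi .$$
This gives [3, Lemma 7] with threshold $r^2$ in place of $r(r+1)^2$. That lemma is the framework's only use of the $f$-factor theorem, so the theorem is not needed there either.
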